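\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,mathtools,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\W}{\mathcal W_1}
\newcommand{\one}{\mathbf 1}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Leb}{\mathrm{Leb}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On metastability without noise: globally coupled expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

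\begin{abstract}
A uniformly expanding system of $N$ globally coupled maps has a single invariant density, yet the self-consistent transfer operator that describes it as $N\to\infty$ can have several attractors. Since the dynamics is deterministic, the usual theory of metastability does not say what these attractors mean for finite $N$.

We show that each attractor carries a quasi-stationary distribution whose lifetime is exponential in $N$. For a stable fixed point, or more generally a mixing attractor, this distribution is the limit of the law conditioned on survival, and the exit time is asymptotically exponential. Around a stable fixed point the conditioned system propagates chaos uniformly in time, at rate $\log N/\sqrt N$ if the fixed point is linearly stable and the mean field is finite-dimensional. This answers, for expanding systems, a question of Tanzi and Tenaglia.

We also prove that the invariant measure gives exponentially small weight to the boundaries of the basins. This identifies its limit in the bistable model of Bardet, Keller and Zweim\"uller, a problem they had solved only after adding noise.
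\end{abstract}

\section{Introduction}

\subsection{About metastability in deterministic mean-field systems}

Take $N$ copies of a chaotic map, each of which feels the others through an average:
\begin{equation}\label{eq:system}
x_i(t+1)=T_{m_t}(x_i(t)),\qquad m_t=\frac1N\sum_{j=1}^N\varphi(x_j(t)).
\end{equation}
The only randomness is in the initial condition. If the $x_i(0)$ are independent with density $\rho_0$, then at any fixed time the empirical measure converges, as $N\to\infty$, to the solution of
\begin{equation}\label{eq:sto}
\rho_{t+1}=\cS\rho_t:=L_{m(\rho_t)}\rho_t,\qquad m(\rho)=\int\varphi\,d\rho,
\end{equation}
where $L_m$ is the transfer operator of $T_m$. The non-linear map $\cS$ is called the self-consistent transfer operator.

The two evolutions can disagree in the long run. When \eqref{eq:system} is expanding, its law converges for every $N$ to a unique invariant density. Bardet, Keller and Zweim\"uller \cite{BKZ09} found an example in which $\cS$ nevertheless has two stable fixed points $u_\pm$ and an unstable one $u_0$. This raises two questions.

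The first is whether the stable states of $\cS$ are long-lived states of the finite system. For the Curie--Weiss model, Journel and Le Bris \cite{JLB25} proposed to kill the system when it leaves a neighborhood of a stable state and to condition on survival. They showed that the conditioned law converges to a quasi-stationary distribution (QSD), and that it follows the mean-field limit uniformly in time. Tanzi and Tenaglia \cite{TT26} ask whether this picture extends to mean-field coupled dynamical systems, and in particular to coupled expanding maps.

The second is whether the invariant measure ignores the unstable states. It is shown in \cite{BKZ09} that every limit point of the stationary law of the empirical measure has the form
\begin{equation}\label{eq:bkz-limit}
p\,\delta_{u_-}+(1-2p)\,\delta_{u_0}+p\,\delta_{u_+},\qquad p\in[0,1/2].
\end{equation}
The expected value $p=1/2$ is obtained there when a small noise is added, and is left open for the deterministic system.

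We answer both questions positively, by carrying the conditioning strategy of \cite{JLB25} over to the space of densities on which the deterministic system acts.

\subsection{The model and main results}

Let $X$ be the torus $\T^d$ or the interval $[0,1]$ (in which case $d=1$). Let $\B$ be a Banach space, let $\varphi:X\to\B$ be $C^2$, and let $\M$ be the closed convex hull of $\varphi(X)$, which is compact. We allow two kinds of maps, given by a function $f$ of class $C^3$ near $X\times\M$:
\begin{itemize}
\item $X=\T^d$ and $T_m=f(\cdot,m)$;
\item $X=[0,1]$ and $T_m=f(\cdot,m)\bmod 1$, where $f(0,m)=0$ and $f(1,m)$ is a fixed positive integer.
\end{itemize}
Smooth pair interactions $f_0(x_i)+\frac1N\sum_jh(x_i,x_j)$ are included, by taking $\B=C^4(\T^d,\R^d)$ and $\varphi(y)=h(\cdot,y)$. We write $F=F_N$ for the map of $X^N$ defined by \eqref{eq:system}. Our standing assumption is uniform expansion: there are $\theta<1$ and $C_0$ such that, in Euclidean operator norm and wherever the derivatives exist,
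\begin{equation}\label{eq:E}
\|(\partial_xf)^{-1}\|\leqslant\theta,\qquad \|(DF_N^t)^{-1}\|\leqslant C_0\theta^t\quad\text{for all }N,t\geqslant1.\tag{E}
\end{equation}
Both bounds hold, for some $\theta$, as soon as $\inf\|(\partial_xf)^{-1}\|^{-1}>1+\|\partial_mf\|_\infty\|D\varphi\|_\infty$.

The space $\mathcal P(X)$ of probability measures is equipped with the Wasserstein distance $\W$. We set $\mu_x=\frac1N\sum_i\delta_{x_i}$ and $\mu_t=\mu_{x(t)}$. Let $\K$ be the set of probability densities whose logarithm is $a_0$-Lipschitz, where $a_0\geqslant1$ is any constant large enough that $L_m\K\subset\K$ for all $m$. It is compact, and on it the uniform and $\W$ topologies agree.

An \emph{attractor} is a non-empty compact set $A\subset\K$ with $\cS A\subset A$ that has a neighborhood in $\K$ on which $\W(\cS^t\rho,A)\to0$ uniformly. Its \emph{basin} $\{\rho\in\K:\W(\cS^t\rho,A)\to0\}$ is open in $\K$, and compact subsets of the basin are attracted uniformly. We call $A$ \emph{mixing} if, for all non-empty relatively open $U,V\subset A$, the set $\cS^tU$ meets $V$ for all large $t$. An attractor reduced to a fixed point is mixing.

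For $\D\subset\mathcal P(X)$, put $D_N=\{x\in X^N:\mu_x\in\D\}$ and
\[
d_1(x,y)=\sum_{i=1}^N|x_i-y_i|,\qquad \Delta(x)=\max\big(d_1(x,D_N),d_1(x,D_N^c)\big).
\]
We say that $\D$ is a \emph{domain} for $A$ if the following hold.
\begin{enumerate}
\item[(D1)] $\D$ is open, is not dense, and contains $A$. Every $\rho\in\K$ whose orbit stays in $\overline\D$ lies in the basin of $A$.
\item[(D2)] There are $C,\alpha_0>0$ such that $\Leb\{\Delta\leqslant\varepsilon\}\leqslant C^N\varepsilon^{\alpha_0}$ for all $N$ and $\varepsilon>0$.
\end{enumerate}
Condition (D2) holds for a half-space $\{\mu:\mu(\psi)>c\}$ when $\psi$ is Lipschitz and $\sup_y\Leb\{|\psi-y|\leqslant\varepsilon\}\leqslant C\varepsilon^{\alpha_0}$, as one sees by fixing $x_2,\dots,x_N$. This covers non-constant polynomials and trigonometric polynomials. The condition is stable under finite unions and intersections, so every attractor has arbitrarily small domains.

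Given a domain and an initial law $\rho_0^{\otimes N}$, let
\[
\tau_N=\inf\{t\geqslant0:\mu_t\notin\D\},\qquad \nu_t^N=\text{the density of $x(t)$ given }\tau_N>t.
\]
A QSD with survival factor $\lambda$ is a probability density $\nu$ on $D_N$ such that $\PP_\nu(x(t)\in\cdot\,,\tau_N>t)=\lambda^t\nu$ for all $t$. Our first result constructs the metastable states.

\begin{theorem}[Quasi-stationary distributions]\label{thm:qsd}
Let $A$ be an attractor and $\D$ a domain for $A$. There are $c,C>0$ and, for $N$ large, a QSD $\nu^N_\infty$ whose survival factor satisfies
\[
e^{-CN}\leqslant1-\lambda_N\leqslant e^{-cN}.
\]
For each $\delta>0$, the probability $\nu_\infty^N(\W(\mu_x,A)>\delta)$ is exponentially small in $N$.

If $A$ is mixing, then $\nu_\infty^N$ can be chosen so that the following holds. For each $\rho_0\in\K$ whose orbit stays in $\D$ there is $c'>0$ such that, for every $\eta>0$, all $N$ large enough and all $t\geqslant0$,
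\begin{equation}\label{eq:yaglom}
\|\nu_t^N-\nu_\infty^N\|_1\leqslant4\exp\big(-te^{-\eta N}\big),\qquad
\big|\lambda_N^{-t}\,\PP(\tau_N>t)-1\big|\leqslant e^{-c'N}.
\end{equation}
\end{theorem}

In the mixing case, therefore, $(1-\lambda_N)\tau_N$ converges in law to a standard exponential variable.

Suppose that $\B$ is finite-dimensional, and let $\rho_*$ be a fixed point of $\cS$, with $m_*=m(\rho_*)$. We call it \emph{linearly stable} if the response matrices $\kappa_j=m\big(L_{m_*}^{j-1}\partial_mL_{m_*}\rho_*\big)$ satisfy
\[
\det\Big(I-\sum_{j\geqslant1}\kappa_jz^j\Big)\neq0\qquad\text{for all }|z|\leqslant1.
\]

\begin{theorem}[Uniform in time propagation of chaos]\label{thm:poc}
Let $\{\rho_*\}$ be an attractor, $\D$ a domain for it, and $\rho_0\in\K$ a density whose orbit $(\rho_t)$ stays in $\D$. For each $\delta>0$ there is $c>0$ such that, for $N$ large,
\begin{equation}\label{eq:poc1}
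\sup_{t\geqslant0}\PP\big(\W(\mu_t,\rho_t)>\delta\,\big|\,\tau_N>t\big)\leqslant e^{-cN}.
\end{equation}
If moreover $\B$ is finite-dimensional, $\rho_*$ is linearly stable and $\rho_0\in C^2$, then there is $C$ such that, for $N$ large and every Lipschitz $\psi$,
\begin{equation}\label{eq:poc2}
\sup_{t\geqslant0}\E\big(|\mu_t(\psi)-\rho_t(\psi)|\,\big|\,\tau_N>t\big)\leqslant C\|\psi\|_\lip\frac{\log N}{\sqrt N}.
\end{equation}
\end{theorem}

The last theorem concerns the system without killing. Let $\Pi_N$ be the law of $\mu_x$ when $x$ is drawn from the invariant density of $F_N$.

\begin{theorem}[Unstable states are not charged]\label{thm:selection}
Every limit point of $(\Pi_N)$ is an $\cS$-invariant probability measure on $\K$. If $A$ is an attractor and $\rho\notin A$ lies in the closure of its basin, then there are a neighborhood $U$ of $\rho$ in $\mathcal P(X)$ and $c>0$ such that $\Pi_N(U)\leqslant e^{-cN}$ for $N$ large.
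\end{theorem}

\begin{corollary}\label{cor:bkz}
In the bistable regime of the model of \cite{BKZ09}, recalled in Section~\ref{sec:bkz}, $\Pi_N$ converges to $\frac12(\delta_{u_-}+\delta_{u_+})$. Moreover, Theorem~\ref{thm:qsd} and \eqref{eq:poc1} apply with $A=\{u_+\}$ and $\D=\{\mu:m(\mu)>\varepsilon\}$, for any $0<\varepsilon<m(u_+)$.
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item Assumption \eqref{eq:E} does not make the feedback of the mean field weak. Let $(h_m)$ be any smooth family of circle diffeomorphisms and $T_m(x)=h_m(kx)$. Then \eqref{eq:E} holds for large integers $k$, while $m(\cS\rho)=\int\varphi\circ h_{m(\rho)}+O(1/k)$ on $\K$. No contraction is required of the map $m\mapsto\int\varphi\circ h_m$.
\item Open expanding maps usually have many QSDs \cite{DY06}. It is the convergence in \eqref{eq:yaglom} that singles one out.
\item The rate in \eqref{eq:poc2} is optimal up to the logarithm, by the central limit theorem at $t=0$. We do not expect the relaxation time $e^{o(N)}$ in \eqref{eq:yaglom} to be optimal. What matters here is that it is negligible compared with the lifetime.
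\end{itemize}
\end{remark}

The study of globally coupled maps goes back to Kaneko \cite{Kan90}, and the rigorous theory of $\cS$ to Keller \cite{Kel00}; see \cite{Tan23} for a survey. Much is known about $\cS$ itself, both for weak coupling \cite{Gal22} and beyond \cite{BKZ09,BL25,CGT25}. At finite $N$, the closest work is that of Tanzi \cite{Tan22}, who compares the coupled system with $\cS$ quantitatively and describes its invariant measure, when the expansion is not too small and the interaction not too large. The view of the mean field as a weakly noisy dynamical system is developed at a physical level of rigor in \cite{WG19}.

QSDs for expanding maps were introduced by Pianigiani and Yorke \cite{PY79}, and cone methods for non-Markov holes appear in \cite{LMD03}. These results concern a fixed dimension. In growing dimension, Tanzi and Tenaglia \cite{TT26} treat $N$ independent mixing Markov chains that interact only through the hole. For mean-field diffusions, metastability has recently been studied in \cite{Mon25,CC26,Ban26}. There each particle has its own noise. For randomly perturbed dynamical systems, the analogue of Theorem~\ref{thm:selection} goes back to Ruelle \cite{Rue81}, and the concentration of QSDs on attractors is proved in \cite{FS14}. We know of no earlier result of either kind for deterministic mean-field systems with several attractors.

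\subsection{Outline}

We take the overall plan from \cite{JLB25}. We prove a Lyapunov condition and a Doeblin condition for the killed system, keeping track of $N$, and check that the killing is too rare to spoil the resulting contraction. Short and long times are then treated separately. A deterministic map satisfies no Doeblin condition, so both conditions have to be stated for densities. We also contract the normalized evolution directly, where \cite{JLB25} uses a Doob transform.

Everything rests on symmetric densities whose logarithm is Lipschitz for $d_1$, with a constant independent of $N$. The dynamics preserves this class, and its members have two useful properties. First, up to a factor $e^{\varepsilon N}$, they are mixtures of product measures. This shows that at any time, however late, the empirical measure follows an orbit of $\cS$ for a while, except with exponentially small probability. Second, up to a factor $e^{O(\delta)N}$, they are constant on the configurations whose empirical measure lies in a ball of radius $\delta$. This Harnack inequality does the work of the missing noise. It gives the Doeblin condition, and it pushes the system off unstable states.

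Killing destroys continuity. Our Lyapunov functional measures how well a density can be sandwiched between functions built from the class above. Expansion improves it, and each cut damages it very little, since almost no mass is near the boundary.

\paragraph{Future directions.} We do not treat couplings so strong that $F_N$ stops being expanding. We also do not show that $N^{-1}\log(1-\lambda_N)$ converges. We expect that it does for regular domains, and that the true relaxation time is of order $\log N$ at a linearly stable fixed point.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} deals with the system without killing. Theorems~\ref{thm:qsd} and~\ref{thm:poc} are proved in Sections~\ref{sec:qsd} and~\ref{sec:poc}. Section~\ref{sec:inv} contains the proofs of Theorem~\ref{thm:selection} and Corollary~\ref{cor:bkz}.

\paragraph{Notations.}
\begin{itemize}
\item $\|g\|_\lip$ is the sum of $\|g\|_\infty$ and the Lipschitz constant of $g$. Densities are identified with measures.
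\item $P$ is the transfer operator of $F$ with respect to Lebesgue measure, and $x(t)=F^tx$.
\item For $u\geqslant0$ on $X^N$, not necessarily normalized, $\PP_u(E)=\int_Eu$. Without a subscript, $u=\rho_0^{\otimes N}$.
\item $\C_b$ is the set of functions $w\geqslant0$ on $X^N$ that are invariant under permutations of the coordinates and satisfy $w(x)\leqslant e^{b\,d_1(x,y)}w(y)$. It is stable under sums and minima.
\item $B(\rho,\delta)=\{x\in X^N:\W(\mu_x,\rho)<\delta\}$.
\item $\mathbf L_{s,t}=L_{m_{t-1}}\cdots L_{m_s}$, where the $m_j$ are the mean fields along the orbit of $x$.
\item The constants $c,C>0$ may change from line to line and never depend on $N$ or $t$.
\end{itemize}

\section{Some preliminary estimates}\label{sec:prelim}

\subsection{Results on the transfer operators}

We use the following classical bounds on the one-particle operators. There are $C$ and $\theta_0<1$ such that, for all parameters in $\M$,
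\begin{gather}
\|L_{m_n}\cdots L_{m_1}g\|_\infty\leqslant C\theta_0^n\|g\|_\lip\qquad\text{if }\textstyle\int g=0,\label{eq:memory}\\
\|L_{m_n}\cdots L_{m_1}g\|_{C^2}\leqslant C\|g\|_{C^2},\label{eq:C2}\\
\|L_mg-L_{m'}g\|_\infty\leqslant C|m-m'|\,\|g\|_\lip,\qquad\|\partial_mL_mg\|_{C^1}\leqslant C\|g\|_{C^2}.\label{eq:dm}
\end{gather}
The first is loss of memory for compositions of expanding maps, which comes from the uniform contraction of log-Lipschitz cones \cite{Liv95,OSY09}. The others follow by differentiating the sum over inverse branches. In particular, $\cS$ is continuous on $\K$.

The next lemma says that $P$ regularizes at a rate independent of $N$.

\begin{lemma}\label{lem:reg}
There are $C_1\geqslant1$ and $\theta_1<1$ such that, if $w_s\in\C_{b_s}$ for $0\leqslant s\leqslant t$, then
\[
P^t\Big(\prod_{s=0}^tw_s\circ F^s\Big)\in\C_b,\qquad b=C_1\Big(1+\sum_{s=0}^t\theta_1^{t-s}b_s\Big).
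\]
\end{lemma}

\begin{proof}
On the torus $F$ is a covering map, so inverse branches can be continued along paths. On the interval, $F$ before reduction modulo $1$ is a proper local diffeomorphism between open cubes, hence a diffeomorphism. Its inverse branches are then defined on all of $(0,1)^N$.

Write $DF=\Lambda+R$, where $\Lambda$ is block diagonal with blocks $\partial_xf(x_i,m)$, and $R_{ij}=N^{-1}\partial_mf(x_i,m)D\varphi(x_j)$. With $|y|_1=\sum_i|y_i|$, we have $|Ry|_2\leqslant CN^{-1/2}|y|_1$. Along a backward orbit let $y_{j+1}=(DF)^{-1}y_j$, and split $y_j=p_j+q_j$, with $p_0=y_0$ and $p_{j+1}=\Lambda^{-1}p_j$. Then
\[
|p_j|_1\leqslant\theta^j|y_0|_1,\qquad q_0=0,\qquad q_{j+1}=(DF)^{-1}(q_j-Rp_{j+1}).
\]
By \eqref{eq:E}, $|q_n|_1\leqslant\sqrt N|q_n|_2\leqslant Cn\theta^n|y_0|_1$. Hence the inverse branches of $F^n$ multiply $d_1$-lengths by at most $C\theta_1^n$, where $\theta_1=\sqrt\theta$.

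Next, $\partial_l\log|\det DF|=\operatorname{tr}((DF)^{-1}\partial_lDF)$. The $(l,l)$ block of $\partial_lDF$ is $O(1)$. Its other blocks on the diagonal, in row $l$ or in column $l$ are $O(1/N)$, and the remaining ones are $O(1/N^2)$. The blocks of $(DF)^{-1}$ are bounded, so the trace is bounded uniformly in $l$ and $N$.

The function in the statement, evaluated at $x$, equals
\[
\sum_{y\in F^{-t}x}\ \prod_{s=0}^tw_s(F^sy)\prod_{s=0}^{t-1}|\det DF(F^sy)|^{-1}.
\]
When $x$ moves along a geodesic, each term is $b$-log-Lipschitz by the two estimates above. Symmetry is preserved because $F$ commutes with permutations.
\end{proof}

In particular, $P^t\C_a\subset\C_{C_1(1+a)}$ for all $t$. The invariant density $h_N$ of $F_N$, which is unique by the classical theory of expanding maps, is the limit of $P^t1$ and so belongs to $\C_{C_1}$.

We now state the Harnack inequality.

\begin{lemma}\label{lem:harnack}
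Let $a\geqslant a_0$, $w\in\C_a$, $\rho\in\K$ and $\delta>0$. Then
\[
w\geqslant e^{-4a\delta N}\,\PP_w(B(\rho,\delta))\,\rho^{\otimes N}\qquad\text{on }B(\rho,\delta).
\]
\end{lemma}

\begin{proof}
The ratio $w/\rho^{\otimes N}$ belongs to $\C_{2a}$. If $x,y\in B(\rho,\delta)$, some permutation $y'$ of $y$ satisfies $d_1(x,y')=N\W(\mu_x,\mu_y)\leqslant2\delta N$. So the infimum of the ratio on $B(\rho,\delta)$ is at least $e^{-4a\delta N}$ times its supremum there. That supremum is at least $\PP_w(B(\rho,\delta))$.
\end{proof}

\subsection{Estimates on the empirical measure}

We compare $\mu_t$ with the \emph{driven density} $\hat\rho_t=\mathbf L_{0,t}\rho_0\in\K$, which is computed from the actual mean fields of the orbit. Errors made in the distant past play no part in this comparison.

\begin{lemma}\label{lem:conc}
Fix $a\geqslant a_0$. For each $\delta\in(0,1/2]$ there are $n(\delta)\leqslant C\log(1/\delta)$ and $\Gamma(\delta)<\infty$ such that
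\[
\PP_w\big(|\mu_t(\psi)-\hat\rho_t(\psi)|>\delta\big)\leqslant\Gamma(\delta)e^{-\delta^2N/64}
\]
for every probability density $w\in\C_a$, every $\rho_0\in\K$, every $\|\psi\|_\lip\leqslant1$ and every $t\geqslant n(\delta)$. If $w=\rho_0^{\otimes N}$, the bound holds for all $t\geqslant0$. If $\B$ is finite-dimensional, then $\log\Gamma(\delta)\leqslant C\log^2(1/\delta)$.
\end{lemma}

\begin{proof}
Put $a'=C_1(1+a)$ and $\varepsilon=\delta^2/(64a')$. Let $(p_l)$ be a partition of unity on $X$ by products of hat functions, with supports of diameter at most $\varepsilon$, such that $\bar p_l=p_l/\int p_l$ satisfies $\|\bar p_l\|_\lip\leqslant C\varepsilon^{-d-1}$. For $\mathbf m\in\M^n$, write $T^{\mathbf m}$ and $L^{\mathbf m}$ for the corresponding compositions. By \eqref{eq:memory} we can choose $n=n(\delta)\leqslant C\log(1/\delta)$ such that
\begin{equation}\label{eq:forget}
\|L^{\mathbf m}(q-1)\|_\infty\leqslant\delta/4\qquad\text{for all }\mathbf m\in\M^n\text{ and }q\in\K\cup\{\bar p_l\}_l.
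\end{equation}

\textbf{$\bullet$ Frozen fields.} Fix $\mathbf m\in\M^n$ and a measurable $\chi$ with $|\chi|\leqslant1$, and let
\[
E(\mathbf m,\chi)=\Big\{x:\Big|\frac1N\sum_i\chi(T^{\mathbf m}x_i)-\int\chi\,L^{\mathbf m}1\Big|>\frac\delta2\Big\}.
\]
By \eqref{eq:forget} and Hoeffding's inequality, this event has probability at most $2e^{-\delta^2N/32}$ under any product $\bigotimes_i\bar p_{l_i}$. A probability density $w'\in\C_{a'}$ varies by a factor of at most $e^{a'\varepsilon N}$ on the support of such a product. Hence
\[
w'\leqslant e^{\delta^2N/64}\sum_{\mathbf l}c_{\mathbf l}\bigotimes_i\bar p_{l_i},\qquad c_{\mathbf l}=\int w'\bigotimes_ip_{l_i},\qquad\sum_{\mathbf l}c_{\mathbf l}=1,
\]
and $\PP_{w'}(E(\mathbf m,\chi))\leqslant2e^{-\delta^2N/64}$.

\textbf{$\bullet$ All fields at once.} In both settings $T_m(x)$ is Lipschitz in $(x,m)$ for the torus distance, the endpoints of the interval being identified. Let $\psi^+$ and $\psi^-$ be the supremum and infimum of $\psi$ over balls of radius $\zeta$ for this distance, so that $\int(\psi^+-\psi^-)\leqslant C\zeta$. Take a finite net $\M'$ of $\M$ with mesh $C^{-n}\zeta$, where $C$ is large. For each $\mathbf m\in\M^n$ there is then $\mathbf m'\in(\M')^n$ such that
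\[
\psi^-\circ T^{\mathbf m'}\leqslant\psi\circ T^{\mathbf m}\leqslant\psi^+\circ T^{\mathbf m'},\qquad\|L^{\mathbf m}1-L^{\mathbf m'}1\|_1\leqslant\zeta,
\]
the last bound coming from \eqref{eq:dm}. Choose $\zeta=c\delta$ with $c$ small. Outside the events $E(\mathbf m',\psi^\pm)$, whose union has probability at most $4|\M'|^ne^{-\delta^2N/64}$, we obtain
\[
\sup_{\mathbf m\in\M^n}\Big|\frac1N\sum_i\psi(T^{\mathbf m}x_i)-\int\psi\,L^{\mathbf m}1\Big|\leqslant\frac{3\delta}4.
\]

\textbf{$\bullet$ Conclusion.} Apply this to $x(t-n)$, whose density lies in $\C_{a'}$, and to the actual fields $m_{t-n},\dots,m_{t-1}$. By \eqref{eq:forget}, $\|\hat\rho_t-\mathbf L_{t-n,t}1\|_\infty\leqslant\delta/4$. This gives the bound with $\Gamma=4|\M'|^n$. If $w=\rho_0^{\otimes N}$ and $t<n$, use the same net and apply Hoeffding's inequality directly under $w$. In finite dimension one can take $\log|\M'|\leqslant C\log(1/\delta)$.
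\end{proof}

\begin{lemma}\label{lem:track}
For all $a\geqslant a_0$, $\delta>0$ and $\ell\geqslant0$ there are $n,c,C$ such that, for $w\in\C_a$ and $t\geqslant n$,
\[
\PP_w\Big(\max_{0\leqslant j\leqslant\ell}\W(\mu_{t+j},\cS^j\hat\rho_t)>\delta\Big)\leqslant Ce^{-cN}\|w\|_1.
\]
If $w=\rho_0^{\otimes N}$, this holds for all $t\geqslant0$.
\end{lemma}

\begin{proof}
The Lipschitz unit ball is totally bounded in the uniform norm. So for any $\delta'>0$, Lemma~\ref{lem:conc} gives $\W(\mu_s,\hat\rho_s)\leqslant\delta'$ for $t\leqslant s\leqslant t+\ell$, outside an event of measure at most $Ce^{-cN}\|w\|_1$. Then $|m_s-m(\hat\rho_s)|\leqslant C\delta'$, and \eqref{eq:dm} gives $\|\hat\rho_{s+1}-\cS\hat\rho_s\|_\infty\leqslant C\delta'$. Since $\cS$ is uniformly continuous on $\K$, it suffices to take $\delta'$ small.
\end{proof}

As a consequence, an orbit that has spent some time in $\D$ is close to $A$.

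\begin{lemma}\label{lem:return}
Let $\D$ satisfy (D1). For all $a\geqslant a_0$ and $\delta>0$ there are $n_\delta,c,C$ such that, for $w\in\C_a$ and $t\geqslant n_\delta$,
\[
\PP_w\big(\mu_s\in\D\text{ for }t-n_\delta\leqslant s<t,\ \W(\mu_t,A)>\delta\big)\leqslant Ce^{-cN}\|w\|_1.
\]
\end{lemma}

\begin{proof}
The compact sets $\K_k=\{\rho\in\K:\W(\cS^j\rho,\D)\leqslant1/k\text{ for }0\leqslant j<k\}$ decrease to a subset of the basin, which is open. So some $\K_k$ lies in the basin, and there is $\ell\geqslant k$ such that $\W(\cS^\ell\rho,A)\leqslant\delta/2$ on $\K_k$. Apply Lemma~\ref{lem:track} at time $t-\ell$, with precision $\min(1/k,\delta/2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:qsd}}\label{sec:qsd}

Write $D=D_N$. The killed system acts on densities through the semi-group
\[
Q_tu=P^t\Big(u\prod_{s=0}^t\one_D\circ F^s\Big),
\]
and $\nu_t^N$ is $Q_t\rho_0^{\otimes N}$ divided by its mass. For a bounded symmetric $u\geqslant0$, set
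\[
\omega_b(u)=\inf\big\{\|v\|_1:\ v,w\in\C_b,\ w-v\leqslant u\leqslant w\text{ a.e.}\big\}.
\]
This quantity is homogeneous and subadditive in $u$. We call such a pair $(w,v)$ a \emph{sandwich} of $u$ in $\C_b$.

\subsection{Lyapunov and Doeblin conditions for densities}

We start with an inequality of Lasota--Yorke type. Let $C_2=3C_1/(1-\theta_1)$.

\begin{lemma}\label{lem:LY}
Let $t\geqslant0$, $b\geqslant C_2$, $\beta=b/C_2$ and $b'=\theta_1^{-t}\beta$. Then
\[
\omega_b(Q_tu)\leqslant(t+2)\,\omega_{b'}(u)+\sum_{s=0}^t\int u\,e^{-\beta\Delta\circ F^s}.
\]
\end{lemma}

\begin{proof}
The functions $\chi=e^{-\beta d_1(\cdot,D)}$ and $e^{-\beta\Delta}$ belong to $\C_\beta$, and $0\leqslant\chi-\one_D\leqslant e^{-\beta\Delta}$. Given a sandwich $(w,v)$ of $u$ in $\C_{b'}$, set
\[
W=P^t\Big(w\prod_{s=0}^t\chi\circ F^s\Big),\qquad V=P^t\Big(v+w\sum_{s=0}^te^{-\beta\Delta\circ F^s}\Big).
\]
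Then $W-V\leqslant Q_tu\leqslant W$. By Lemma~\ref{lem:reg}, both $W$ and $V$ belong to $\C_b$, because $C_1(1+\beta+\beta/(1-\theta_1))\leqslant b$. We bound $\|V\|_1$ using $w\leqslant u+v$.
\end{proof}

We now fix the constants. Choose $\rho_\flat\in A$, and let $\rho_0\in\K$ be any density whose orbit stays in $\D$. By (D1) this orbit converges to $A$.
\begin{itemize}
\item Set $a=4C_2a_0$. Choose $r>0$ such that $A$ and the orbit of $\rho_0$ are at distance at least $2r$ from $\D^c$. The \emph{core} is $D^\circ=\{x:\W(\mu_x,\D^c)\geqslant r\}$. On it, $\Delta\geqslant rN$.
\item Choose $c_1\in(0,r]$ such that Lemma~\ref{lem:return} with $\delta=r$ holds with exponent $2c_1$. By Lemma~\ref{lem:track} we may also require that $\PP(x(t)\notin D^\circ)\leqslant Ce^{-2c_1N}$ for $t<n_r$, starting from $\rho_0^{\otimes N}$ or from $\rho_\flat^{\otimes N}$.
\item If $w\in\C_a$ and $\|w\|_1\leqslant2$, then $P^sw\leqslant e^{CN}$ for all $s$, by Lemma~\ref{lem:reg}. So (D2) gives $C_3$ with $\int w\,e^{-(b/C_2)\Delta\circ F^s}\leqslant C_3^Nb^{-\alpha_0}$ for all $s$ and $b$. Bounding a minimum by a weighted geometric mean, we find $\alpha\in(0,1]$ such that
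\begin{equation}\label{eq:interp}
\min\big(2e^{-c_1N},C_3^Nb^{-\alpha_0}\big)\leqslant2e^{-c_1N/2}b^{-\alpha}.
\end{equation}
\item Choose $n_0\geqslant n_r$ such that $\theta_1^{-t}\geqslant4C_2$ and $(t+2)(C_2\theta_1^t)^\alpha\leqslant1/16$ for all $t\geqslant n_0$.
\end{itemize}
Finally fix $\eta\in(0,c_1/2)$ and an integer $n\geqslant n_0$. None of the previous constants depends on $\eta$ or $n$. From now on, $N$ is large in terms of all of them.

Let $\A$ be the convex cone of bounded symmetric $u\geqslant0$ such that
\begin{align}
\omega_b(u)&\leqslant e^{-\eta N}b^{-\alpha}\|u\|_1&&\text{for all }b\geqslant a,\label{eq:A1}\\
\PP_u(x(s)\notin D^\circ)&\leqslant e^{-c_1N}\|u\|_1&&\text{for }0\leqslant s\leqslant n,\label{eq:A2}
\end{align}
and let $\A_1$ be the set of its elements of mass one. By \eqref{eq:A1},
\begin{equation}\label{eq:dom}
\text{each }u\in\A_1\text{ is dominated by some }w\in\C_a\text{ with }\|w\|_1\leqslant2.
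\end{equation}
The Lyapunov condition says that $Q_n$ maps $\A$ strictly inside itself.

\begin{lemma}\label{lem:lyap}
For $u\in\A_1$, we have $\|Q_nu\|_1\geqslant1-(n+1)e^{-c_1N}$ and
\begin{align}
\omega_b(Q_tu)&\leqslant\tfrac18e^{-\eta N}b^{-\alpha}&&\text{for }b\geqslant a/4\text{ and }n_0\leqslant t\leqslant n,\label{eq:L1}\\
\PP_{Q_nu}(x(s)\notin D^\circ)&\leqslant\tfrac12e^{-c_1N}&&\text{for }0\leqslant s\leqslant n.\label{eq:L2}
\end{align}
In particular $Q_n\A\subset\A$. Moreover $\nu_t^N\in\A_1$ for all $t\geqslant0$, for both initial densities $\rho_0$ and $\rho_\flat$.
\end{lemma}

\begin{proof}
The bound on the mass follows from \eqref{eq:A2}. Each integral in Lemma~\ref{lem:LY} is at most $e^{-c_1N}+e^{-rN}$ by \eqref{eq:A2}, and at most $C_3^Nb^{-\alpha_0}$ by \eqref{eq:dom}. For $t\geqslant n_0$ and $b\geqslant a/4$ we have $b'\geqslant a$. So \eqref{eq:A1} and \eqref{eq:interp} give
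\[
\omega_b(Q_tu)\leqslant\Big((t+2)(C_2\theta_1^t)^\alpha e^{-\eta N}+2(n+1)e^{-c_1N/2}\Big)b^{-\alpha},
\]
which implies \eqref{eq:L1}.

For \eqref{eq:L2}, consider an orbit that stays in $D$ up to time $n$ and is outside $D^\circ$ at time $n+s$. At the first time $t\geqslant n$ at which it is outside $D^\circ$, we have $\W(\mu_t,A)>r$, and all earlier positions are in $D$. By Lemma~\ref{lem:return} and \eqref{eq:dom}, these orbits have mass at most $C(n+1)e^{-2c_1N}$.

Now let $u$ be one of the two initial product densities. The same first-exit argument shows that $x(t)\in D^\circ$ for all $t\leqslant2n$, except with probability $Cne^{-2c_1N}$. So $u$ and $Q_tu$, for $t<n$, satisfy \eqref{eq:A2}. For $b\geqslant a$ we have $b'\geqslant a_0$, hence $\omega_{b'}(u)=0$, and Lemma~\ref{lem:LY} gives \eqref{eq:A1} for $Q_tu$ as above. Thus $\nu_t^N\in\A_1$ for $t<n$, and then for all $t$ because $Q_n\A\subset\A$.
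\end{proof}

Combining this with \eqref{eq:A2}, we get
\begin{equation}\label{eq:onestep}
\PP(\tau_N>t+1\mid\tau_N>t)=\|Q_1\nu_t^N\|_1\geqslant1-e^{-c_1N}\qquad\text{for all }t\geqslant0.
\end{equation}

The Doeblin condition says that two evolved densities share a piece which can be removed without leaving $\A$. Removing a common piece in this way is the usual coupling method for expanding maps \cite{You99}.

\begin{lemma}\label{lem:doeblin}
Assume that $A$ is mixing. Then $n$ can be chosen, depending on $\eta$, so that the following holds. For all $u,u'\in\A_1$ there is $g\geqslant0$ with $\|g\|_1\geqslant e^{-\eta N/2}$ such that $Q_nu-g$ and $Q_nu'-g$ belong to $\A$.
\end{lemma}

\begin{proof}
Let $\delta=\eta/(36a)$. Cover $A$ by finitely many open balls of radius $\delta/2$ centered in $A$. By mixing, there are $k\geqslant1$ and $\rho^1,\dots,\rho^J\in A$, one in each ball, such that $\W(\cS^k\rho^j,\rho_\flat)<\delta$ for all $j$. Set $t=\max(n_0,n_\delta)$ and $n=t+k$.

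\textbf{$\bullet$ Reaching a common ball.} By Lemma~\ref{lem:return}, \eqref{eq:A2} and \eqref{eq:dom}, $Q_tu$ gives mass at least $1/2$ to $\{\W(\mu_x,A)\leqslant\delta\}$. It therefore gives mass at least $1/(2J)$ to some $B(\rho^j,2\delta)$. Let $E$ be the set of $x\in B(\rho^j,2\delta)$ whose orbit stays in $D$ up to time $k$ and satisfies $x(k)\in B(\rho_\flat,\delta)$. By Lemma~\ref{lem:track}, $(\rho^j)^{\otimes N}(E)\geqslant1/2$. By \eqref{eq:L1}, $Q_tu$ has a sandwich in $\C_a$ whose second member has mass at most $e^{-\eta N}$. Applying Lemma~\ref{lem:harnack} to its first member gives
\[
\PP_{Q_nu}(B(\rho_\flat,\delta))\geqslant\int_EQ_tu\geqslant\frac{e^{-8a\delta N}}{4J}-e^{-\eta N}\geqslant\frac{e^{-8a\delta N}}{5J}.
\]
The same holds for $u'$.

\textbf{$\bullet$ The common piece.} By \eqref{eq:L1}, there are sandwiches $(w,v)$ of $Q_nu$ and $(w',v')$ of $Q_nu'$ in $\C_{a/4}$, with $\|v\|_1,\|v'\|_1\leqslant e^{-\eta N}$. Set
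\[
g=\tfrac14\big(\min(w,w')-2v-2v'\big)_+.
\]
By Lemma~\ref{lem:harnack}, $\min(w,w')\geqslant(5J)^{-1}e^{-\eta N/3}\rho_\flat^{\otimes N}$ on $B(\rho_\flat,\delta)$, a set whose $\rho_\flat^{\otimes N}$-measure tends to $1$. Hence $e^{-\eta N/2}\leqslant\|g\|_1\leqslant\frac14\|w\|_1\leqslant1/3$.

\textbf{$\bullet$ The remainder.} On $\{g>0\}$ we have $v\leqslant w/2$, so $Q_nu\geqslant w/2\geqslant2g$ there. On the same set, almost everywhere,
\[
|\nabla_ig|\leqslant\frac a{16}\big(\min(w,w')+2v+2v'\big)\leqslant\frac a8w\leqslant\frac a4Q_nu.
\]
Let $(W,V)$ be any sandwich of $Q_nu$ in $\C_b$, with $b\geqslant a/4$. Then $W-g\geqslant W/2$ and $|\nabla_i(W-g)|\leqslant2bW$, so $W-g\in\C_{4b}$. Therefore
\[
\omega_{4b}(Q_nu-g)\leqslant\omega_b(Q_nu)\leqslant\tfrac12e^{-\eta N}(4b)^{-\alpha}.
\]
Since $\|Q_nu-g\|_1\geqslant1/2$, this gives \eqref{eq:A1}. Condition \eqref{eq:A2} follows from \eqref{eq:L2}. The argument for $u'$ is the same.
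\end{proof}

\subsection{Contraction of the conditioned evolution}

\begin{proof}[Proof of Theorem~\ref{thm:qsd}]
Let $\Phi u=Q_nu/\|Q_nu\|_1$. This map sends $\A_1$ into itself, and $\Phi\nu_t^N=\nu_{t+n}^N$. In the first two steps we take $\rho_0=\rho_\flat$ and $\eta=c_1/4$.

\textbf{$\bullet$ Existence.} For fixed $N$ and $b$, the elements of $\C_b$ of mass at most $2$ form a compact subset of $L^1$. By \eqref{eq:A1}, the closure $\overline{\A_1}$ in $L^1$ is therefore compact. It is convex, and $\Phi$ is continuous on it. Schauder's theorem gives $h\in\overline{\A_1}$ and $\lambda_N>0$ with $Q_nh=\lambda_N^nh$. The function $\sum_{s=jn}^{jn+n-1}\lambda_N^{-s}Q_sh$ does not depend on $j$, has mass at least one, and is an eigenfunction of $Q_1$ with eigenvalue $\lambda_N$. We normalize it to obtain $\nu_\infty^N$.

\textbf{$\bullet$ Concentration and lifetime.} This step applies to any fixed point $h\in\overline{\A_1}$ of $\Phi$. Lemma~\ref{lem:lyap} gives $\lambda_N^n\geqslant1-(n+1)e^{-c_1N}$. By Lemma~\ref{lem:return} and \eqref{eq:dom}, $Q_su$ gives exponentially small mass to $\{\W(\mu_x,A)>\delta\}$ for $s\geqslant n_\delta$, uniformly over $u\in\A_1$. The same then holds for $Q_sh$, and taking $jn\geqslant n_\delta$ proves the concentration of $\nu_\infty^N$.

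Since $\D$ is not dense, $D^c$ contains a product of $N$ balls of a fixed radius, so $\Leb(D^c)\geqslant e^{-CN}$. Hence there is $C_4$ such that $\int_{D^c}w\geqslant e^{-C_4N}\|w\|_1$ for all $w\in\C_{2C_1}$. Let $b=e^{(C_4+1)N/\alpha}$, and let $t$ be the smallest multiple of $n$ with $\theta_1^tb\leqslant1$, so that $t\leqslant CN$. Each $u\in\A_1$ has a sandwich $(w,v)$ in $\C_b$ with $\|v\|_1\leqslant b^{-\alpha}$, and $P^tw\in\C_{2C_1}$. Thus
\[
1-\|Q_tu\|_1\geqslant\int_{D^c}P^tu\geqslant e^{-C_4N}-b^{-\alpha}\geqslant\tfrac12e^{-C_4N}.
\]
Letting $u\to h$, we obtain $t(1-\lambda_N)\geqslant1-\lambda_N^t\geqslant\frac12e^{-C_4N}$.

\textbf{$\bullet$ Contraction.} Assume now that $A$ is mixing, and let $\rho_0$ be arbitrary. It is enough to treat $\eta<c_1/2$. Take $n$ from Lemma~\ref{lem:doeblin}, and set $\gamma=e^{-\eta N/2}$ and $\varepsilon=(n+1)e^{-c_1N}$. On $\A-\A$ define
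\[
\|z\|_\A=\inf\{\|u_1\|_1+\|u_2\|_1:\ z=u_1-u_2,\ u_1,u_2\in\A\}.
\]
This is a norm, and it dominates $\|z\|_1$. If $\int z=0$, then $u_1$ and $u_2$ have the same mass, so Lemmas~\ref{lem:doeblin} and~\ref{lem:lyap} give
\[
\|Q_nz\|_\A\leqslant(1-\gamma)\|z\|_\A,\qquad\Big|\int Q_nz\Big|\leqslant\varepsilon\|z\|_\A.
\]
For $u,u'\in\A_1$ and $z=u-u'$, we have $\Phi u-\Phi u'=\big(Q_nz-(\int Q_nz)\Phi u'\big)/\|Q_nu\|_1$. Since $\varepsilon/\gamma\to0$, it follows that
\[
\|\Phi u-\Phi u'\|_\A\leqslant\frac{1-\gamma+\varepsilon}{1-\varepsilon}\|z\|_\A\leqslant\Big(1-\frac\gamma2\Big)\|z\|_\A.
\]
So $\|\Phi^ku-\Phi^ku'\|_1\leqslant2(1-\gamma/2)^k$ on $\A_1$. All the $\nu^N_s$ belong to $\A_1$, hence for $t'\geqslant t$,
\[
\|\nu_t^N-\nu_{t'}^N\|_1\leqslant2(1-\gamma/2)^{\lfloor t/n\rfloor}\leqslant4\exp(-te^{-\eta N}).
\]
Thus $\nu_t^N$ converges in $L^1$, and the limit is the same for $\rho_0$ as for $\rho_\flat$. It lies in $\overline{\A_1}$ and is an eigenfunction of $Q_1$. We take it as $h=\nu_\infty^N$, which proves the first bound in \eqref{eq:yaglom}.

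\textbf{$\bullet$ The exit time.} We have
\[
\lambda_N^{-t}\,\PP(\tau_N>t)=\PP(\tau_N>0)\prod_{s<t}\frac{\|Q_1\nu_s^N\|_1}{\lambda_N}.
\]
By \eqref{eq:onestep} and the previous step,
\[
\big|\|Q_1\nu_s^N\|_1-\lambda_N\big|\leqslant\min\big(e^{-c_1N},4\exp(-se^{-\eta N})\big).
\]
Splitting at $s=N^2e^{\eta N}$ shows that the sum of these terms is $O(N^2e^{-c_1N/2})$. Also $\PP(\tau_N>0)\geqslant1-e^{-c_1N}$. The second bound in \eqref{eq:yaglom} follows, with $c'=c_1/3$.
\end{proof}

\section{Propagation of chaos}\label{sec:poc}

The results of Section~\ref{sec:qsd} let us remove the conditioning on any time window of length $2N$, wherever that window lies. Indeed, by Lemma~\ref{lem:lyap}, \eqref{eq:dom} and \eqref{eq:onestep}, there are probability densities $w_s\in\C_a$ such that, for all measurable $E$,
\begin{equation}\label{eq:transfer}
\PP(x(s)\in E\mid\tau_N>t)\leqslant2\nu_s^N(E)\leqslant4\PP_{w_s}(E),\qquad s\leqslant t\leqslant s+2N.
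\end{equation}
Moreover $\PP(\tau_N>2N)\geqslant1/2$. For the rate \eqref{eq:poc2}, we also need to know that small errors in the mean field do not accumulate.

\subsection{Stability of the driven density}

\begin{lemma}\label{lem:volterra}
Under the hypotheses of \eqref{eq:poc2}, there are $\delta_0>0$ and $\vartheta<1$ such that for each large enough $t_0$ there is $C$ with the following property. Let $s\leqslant T$, $\hat\rho_s\in\K$ and $m_s,\dots,m_T\in\M$, and put $\hat\rho_{t+1}=L_{m_t}\hat\rho_t$. Assume that, for some $\xi>0$ and all $s\leqslant t\leqslant T$,
\[
|m_t-m(\hat\rho_t)|\leqslant\xi,\qquad\text{and}\qquad|m_t-m_*|\leqslant\delta_0\ \text{ if }t\geqslant t_0.
\]
Then $\|\hat\rho_T-\rho_T\|_\infty\leqslant C\big(\xi+\vartheta^{T-s}\|\hat\rho_s-\rho_s\|_\lip\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq:C2}, the $\rho_t$ are bounded in $C^2$, so they converge to $\rho_*$ in $C^1$. Put $z_t=m_t-m(\rho_t)$. Telescoping gives
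\begin{equation}\label{eq:duhamel}
\hat\rho_t-\rho_t=\mathbf L_{s,t}(\hat\rho_s-\rho_s)+\sum_{j=s}^{t-1}\mathbf L_{j+1,t}H_jz_j,\qquad H_j=\int_0^1\partial_mL_{m(\rho_j)+\sigma z_j}\rho_j\,d\sigma.
\end{equation}
For $z\in\B$, the function $H_jz$ has zero mean and $\|H_jz\|_\lip\leqslant C|z|$, by \eqref{eq:dm}. So the matrices $\kappa_{t,j}=m(\mathbf L_{j+1,t}H_j)$ satisfy $|\kappa_{t,j}|\leqslant C\theta_0^{t-j}$. For fixed $t-j$ and $j\geqslant t_0$, the matrix $\kappa_{t,j}$ tends to $\kappa_{t-j}$ as $\delta_0\to0$ and $t_0\to\infty$, uniformly in the other data. In particular $|\kappa_j|\leqslant C\theta_0^j$.

By linear stability, there is $\vartheta\in(\theta_0,1)$ such that $(I-\sum_j\kappa_j\zeta^j)^{-1}=\sum_{j\geqslant0}R_j\zeta^j$ is analytic near the disc $|\zeta|\leqslant1/\vartheta$. Then $\bar R=\sum_j\vartheta^{-j}|R_j|$ is finite. By dominated convergence, for $\delta_0$ small and $t_0$ large,
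\begin{equation}\label{eq:pert}
\sum_{j=t_1}^{t-1}\vartheta^{-(t-j)}|\kappa_{t,j}-\kappa_{t-j}|\leqslant\frac1{2\bar R},\qquad\text{where }t_1=\max(s,t_0).
\end{equation}

Let $p_t=\xi+\vartheta^{t-s}\|\hat\rho_s-\rho_s\|_\lip$, so that $p_j\leqslant\vartheta^{-(t-j)}p_t$ for $j\leqslant t$. Applying $m$ to \eqref{eq:duhamel}, we get
\[
z_t=\sum_{j=s}^{t-1}\kappa_{t,j}z_j+O(p_t).
\]
There are at most $t_0$ times in $[s,t_1)$, and for these $|z_t|\leqslant Cp_t$ by induction. Let $Z=\max_{t_1\leqslant t\leqslant T}|z_t|/p_t$. For $t\geqslant t_1$, \eqref{eq:pert} gives
\[
\Big|z_t-\sum_{j=t_1}^{t-1}\kappa_{t-j}z_j\Big|\leqslant\Big(C+\frac Z{2\bar R}\Big)p_t.
\]
Convolving with $(R_j)$ yields $Z\leqslant C\bar R+Z/2$. Hence $|z_t|\leqslant Cp_t$ for all $t$, and we insert this bound in \eqref{eq:duhamel}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poc}}

\begin{proof}
\textbf{$\bullet$ Proof of \eqref{eq:poc1}.} Choose $t_*\geqslant n_{\delta/2}$ such that $\W(\rho_t,\rho_*)\leqslant\delta/2$ for $t\geqslant t_*$. For $t\leqslant t_*$, use Lemma~\ref{lem:track} from time $0$, together with $\PP(\tau_N>t)\geqslant1/2$. For $t>t_*$, use \eqref{eq:transfer} with $s=t-n_{\delta/2}$, and then Lemma~\ref{lem:return}.

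\textbf{$\bullet$ The error in the mean field.} Let $\|\psi\|_\lip\leqslant1$ and $\delta_N=K\log N/\sqrt N$. For $K$ large, Lemma~\ref{lem:conc} gives $\Gamma(\delta_N)e^{-\delta_N^2N/64}\leqslant N^{-3}$ and $n(\delta_N)\leqslant N$ for all large $N$. Fix $T\geqslant0$.

If $T\leqslant2N$, set $s=0$ and $\hat\rho_t=\mathbf L_{0,t}\rho_0$, and apply Lemma~\ref{lem:conc} to the product initial law. If $T>2N$, set $s=T-N$ and $\hat\rho_t=\mathbf L_{T-2N,t}\rho_0$, and apply it to $w_{T-2N}$ through \eqref{eq:transfer}. In both cases we test against $\psi$ and the coordinates of $\varphi$. Conditionally on $\tau_N>T$, with probability at least $1-CN^{-2}$, we obtain
\[
|\mu_T(\psi)-\hat\rho_T(\psi)|\leqslant\delta_N,\qquad\max_{s\leqslant t\leqslant T}|m_t-m(\hat\rho_t)|\leqslant C\delta_N.
\]

\textbf{$\bullet$ Conclusion.} Take $t_0$ as in Lemma~\ref{lem:volterra}, and large enough that $|m(\rho_t)-m_*|\leqslant\delta_0/2$ for $t\geqslant t_0$. By \eqref{eq:poc1} and the first inequality of \eqref{eq:transfer}, we have $|m_t-m_*|\leqslant\delta_0$ for $\max(s,t_0)\leqslant t\leqslant T$, except with conditional probability $CNe^{-cN}$. Lemma~\ref{lem:volterra} then gives $\|\hat\rho_T-\rho_T\|_\infty\leqslant C(\delta_N+\vartheta^N)$, since either $\hat\rho_s=\rho_s$ or $T-s=N$. This proves \eqref{eq:poc2}.
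\end{proof}

\section{The invariant measure}\label{sec:inv}

\subsection{Proof of Theorem~\ref{thm:selection}}

\begin{proof}
Recall that $h_N\in\C_a$, with $a$ as in Section~\ref{sec:qsd}. Under $h_N$, both marginals of $(\mu_t,\mu_{t+1})$ equal $\Pi_N$. By Lemma~\ref{lem:track} with $\ell=1$, every limit point of the law of this pair is carried by the compact set $\{(\rho,\cS\rho):\rho\in\K\}$. This proves the first assertion.

Now let $A$ and $\rho$ be as in the statement. Choose $r>0$ such that $\W(\rho,A)>2r$ and $\D=\{\W(\cdot,A)<r\}$ satisfies (D1). Let $n$ and $c$ be given by Lemma~\ref{lem:return} with precision $r/2$. Fix $\delta<\min(r/3,c/(64a))$, and let $U=\{\W(\cdot,\rho)<\delta\}$. Pick $\rho'\in U$ in the basin of $A$, and $k\geqslant1$ such that $\cS^j\rho'\in\D$ for all $j\geqslant k$. The set $B=B(\rho',2\delta)$ contains $\{x:\mu_x\in U\}$ and is disjoint from $D_N$. For $T\geqslant k$, put
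\[
E_T=\{x\in B:\ x(j)\in D_N\text{ for }k\leqslant j\leqslant T\}.
\]

\textbf{$\bullet$ Entering the domain is cheap.} By Lemma~\ref{lem:track}, $(\rho')^{\otimes N}(E_{k+n})\geqslant1/2$ for $N$ large. Lemma~\ref{lem:harnack} then gives
\[
\PP_{h_N}(E_{k+n})\geqslant\tfrac12e^{-8a\delta N}\,\Pi_N(U)\geqslant\tfrac12e^{-cN/8}\,\Pi_N(U).
\]

\textbf{$\bullet$ Coming back takes long.} Let $T=\lceil e^{cN/2}\rceil$. Applying Lemma~\ref{lem:return} at the first exit after time $k+n$, we get $\PP_{h_N}(E_{k+n}\setminus E_T)\leqslant CTe^{-cN}$. An orbit that is in $E_T$ at time $t$ is outside $B$ at the times $t+k,\dots,t+T$. It therefore visits $E_T$ at most $k$ times during $[0,T]$, and stationarity gives $\PP_{h_N}(E_T)\leqslant k/T$.

Altogether, $\Pi_N(U)\leqslant Ce^{cN/8}e^{-cN/2}$.
\end{proof}

\subsection{The bistable model}\label{sec:bkz}

In \cite{BKZ09} the interval is $X=[-\frac12,\frac12]$ and $\varphi(x)=x$. The one-particle map is
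\[
f_r(x)=\frac{(r+4)x+r+1}{2rx+2},\qquad r=G(m),
\]
brought back to $X$ modulo $1$. For $|r|\leqslant2/5$, $f_r$ maps $X$ onto $[-\frac12,\frac32]$ and $f_r'\geqslant4/3$. After a translation, this is our second setting. In this subsection we index the transfer operators by $r$. Let $u_r$ be the invariant density of $L_r$, so that $u_0=1$, and put $H(r)=G(m(u_r))$.

The hypotheses of \cite{BKZ09} are that $G:X\to[-\frac25,\frac25]$ is analytic, that $G'\leqslant25-50|G|$, and that $G$ and $H$ are S-shaped (odd, increasing, and concave to the right of $0$). The bistable regime is $H'(0)>1$. We take the following facts from that paper.
\begin{enumerate}
\item[(B1)] The inverse branches of $F_N$ contract Euclidean distance by a factor less than one and independent of $N$. Thus \eqref{eq:E} holds.
\item[(B2)] $H$ has exactly three fixed points, $0$ and $\pm r_*$. Moreover $H(r)>r$ on $(0,r_*)$ and $H(r)<r$ for $r>r_*$.
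\item[(B3)] Every orbit of $\cS$ converges in $L^1$ to one of the fixed points $u_0$ and $u_\pm:=u_{\pm r_*}$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:bkz}]
We check that $\{u_+\}$ is an attractor in our sense, and that $u_0$ lies in the closure of its basin. For this we use the monotone structure found in \cite{BKZ09}.

\textbf{$\bullet$ Monotonicity.} For $|y|\leqslant2/3$, consider the probability density $q_y(x)=(1-y^2/4)/(1-xy)^2$, whose mean increases with $y$. A direct computation gives
\[
L_rq_y=\Big(\frac12-\frac z4\Big)q_{2z/(4+z)}+\Big(\frac12+\frac z4\Big)q_{2z/(4-z)},\qquad z=\frac{y+r}{1+ry/4}\in[-1,1].
\]
Both new indices lie in $[-2/3,2/3]$ and increase with $z$. The second is the larger one, and its weight increases with $z$. Since $z$ increases with $y$ and with $r$, and $q_0=1$, the mean $m(L_{r_n}\cdots L_{r_1}1)$ is non-decreasing in each $r_j$.

Along an orbit in $\K$, write $r_t=G(m(\rho_t))$. For $[r',r'']$ inside the range of $G$, monotonicity and \eqref{eq:memory} give
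\begin{equation}\label{eq:mono}
r_{t-n},\dots,r_{t-1}\in[r',r'']\quad\Longrightarrow\quad H(r')-C\theta_0^n\leqslant r_t\leqslant H(r'')+C\theta_0^n.
\end{equation}

\textbf{$\bullet$ The attractor and its basin.} Take $0<r'<r_*<r''$. By (B2) and \eqref{eq:mono}, for $n$ large, $n$ consecutive parameters in $[r',r'']$ force all later ones to lie in this interval. The densities whose first $n$ parameters lie in $(r',r'')$ form a neighborhood $V$ of $u_+$ in $\K$. Let $\overline r=\limsup_t\sup_Vr_t$ and $\underline r=\liminf_t\inf_Vr_t$. Then \eqref{eq:mono} gives $\overline r\leqslant H(\overline r)$ and $\underline r\geqslant H(\underline r)$, so $\overline r=\underline r=r_*$. By \eqref{eq:memory} and \eqref{eq:dm}, $\rho_t\to u_+$ uniformly on $V$.

If $\rho_0=u_r=\lim_kL_r^k1$ with $0<r<r_*$, monotonicity shows by induction that $r_t\geqslant H(r)>r$ for all $t$. By (B3), $u_r$ lies in the basin of $u_+$. Moreover $u_r\to u_0$ as $r\to0$.

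\textbf{$\bullet$ Conclusion.} By Theorem~\ref{thm:selection} and (B3), any limit point of $(\Pi_N)$ is carried by $\{u_-,u_0,u_+\}$ and gives no mass to $u_0$. The map $F_N$ commutes almost everywhere with $x\mapsto-x$, so $h_N$ is even, and $u_-$ and $u_+$ receive equal weight. Thus $p=1/2$ in \eqref{eq:bkz-limit}. Finally, the half-space $\{m(\mu)>\varepsilon\}$ satisfies (D2), and it satisfies (D1) by (B3).
\end{proof}

\end{document}
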